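\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\lop}{\mathsf{loop}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\QCFA}{\textsc{2qcfa}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{Equivalence of Halting Two-Way Automata with\\
Quantum and Classical States is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is decidable whether two two-way finite automata with quantum
and classical states, each halting with probability one, accept every word with
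the same probability. It suffices to compare them on words up to a length that
is computable from the size of the automata, and this holds for arbitrary
complex amplitudes. The obstacle is that such automata may contain
non-terminating configurations that are never reached, on an undecidable set of
inputs. We overcome it by inductive invariants that are Euclidean closures of
Zariski constructible sets and are preserved only up to a positivity order. We
also delimit the result. Equivalence is undecidable without the halting
assumption. Equality of expected running times is undecidable even with it. If
the head is quantum and general quantum operations are allowed, equivalence is
undecidable already for automata that run in linear time.
\end{abstract}

\section{Introduction}\label{s:intro}

Finite automata with a quantum register model quantum computation with a
constant amount of memory. When the input may be read repeatedly, such a small
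register is remarkably powerful. The \emph{two-way finite automata with quantum
and classical states} (\QCFA) of Ambainis and Watrous~\cite{AW02} have an
ordinary two-way head, a finite control, and a quantum register of fixed size.
With a single qubit they recognize the palindromes with bounded error, and with
a fixed register they recognize the word problems of many
groups~\cite{Rem20}. These automata typically repeat an experiment until a rare
event occurs. They halt with probability one, but not within a fixed number of
steps.

Two automata are \emph{equivalent} if they accept each word with the same
probability. For one-way automata, equivalence is well understood. The
acceptance probability is a linear function of a product of matrices, so linear
algebra decides the probabilistic case~\cite{Sch61,Tze92} and the various
quantum cases~\cite{BP02,LQ08,LQZ12}. To our knowledge, no decision procedure
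has been known for \QCFA, not even for those that halt with probability one.

Consider, e.g., an experiment that sweeps over the input $w$ and has the outcomes
$1$, $2$ and \emph{fail}, with probabilities $q_1(w)$, $q_2(w)$ and
$1-q_1(w)-q_2(w)$. It can be used by the following two automata:
\[
\begin{array}{ll}
A: & \text{run the experiment, and accept iff the outcome is $1$;}\\[1ex]
A': & \text{run the experiment, and reject if it fails;}\\
    & \text{otherwise repeat it until it does not fail, and accept iff the last
      outcome is $1$.}
\end{array}
\]
If $q_1(w)+q_2(w)>0$, then $A'$ accepts with probability
\[
(q_1(w)+q_2(w))\cdot\frac{q_1(w)}{q_1(w)+q_2(w)}=q_1(w).
\]
If $q_1(w)+q_2(w)=0$, then the loop of $A'$ would run forever, but it is never
entered. So both automata halt with probability one, and they are equivalent.

The second case is the source of the difficulty. The acceptance probability of a
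two-way automaton is obtained from a system of linear equations, and a loop that
runs forever makes this system singular, whether or not the loop is entered. For
a probabilistic automaton, the words on which this happens form a regular
language and can be treated separately. For a quantum automaton, amplitudes
cancel, and these words may be the solutions of an instance of Post's
correspondence problem. An algorithm thus has to establish equality on words
whose existence it cannot decide. For some quantities this is impossible. The
expected number of experiments of $A'$, for instance, is $2$ in the first case
and $1$ in the second, and we show that equality of expected running times is
undecidable.

Our main result is that acceptance probabilities behave better: equivalence of
\QCFA\ that halt with probability one is decidable. We describe the effect of a
prefix of the input by a point of a compact semi-algebraic set. Appending a
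letter is a piecewise rational map of this set, which is in general
discontinuous. We then consider the sets of points that pass all tests of length
at most $k$. These sets may decrease forever, but we show that their Euclidean
closures do not. The resulting closed set need not be an inductive invariant. It
is, however, inductive up to an order: each successor of one of its points lies
\emph{below} another of its points. This yields upper bounds for the
probabilities of acceptance and of rejection that add up to one. For a halting
automaton, such bounds must be exact.

\subsection*{Related Work}

Kondacs and Watrous~\cite{KW97} introduced two-way automata whose head is in
superposition. Amano and Iwama~\cite{AI99} proved that emptiness of the
recognized language is undecidable for these. For one-way quantum automata, some
threshold problems are undecidable, while others are decidable by means of
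Zariski closures and real quantifier elimination~\cite{BJKP05,DJK05}. None of
these problems concerns equality of acceptance probabilities of two-way automata.

The closest positive results known to us are for weighted two-way automata over
a field. When the underlying linear systems are regular, their values are
quotients of values of one-way automata; see Lombardy~\cite{Lom16}.
Section~\ref{s:trapfree} is a version of this argument, and we claim no novelty
for its method. It does not apply to the automaton $A'$ above.

The techniques of the general case have the following origins. Summarizing a
prefix by a table goes back to Shepherdson~\cite{She59}. It was used for
probabilistic automata by Dwork and Stockmeyer~\cite{DS90}, and for \QCFA\ by
Remscrim~\cite{Rem21}. Evaluating the limit of a quantum process through a
resolvent is familiar from Watrous~\cite{Wat03}. Certifying an equality by an
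inductive invariant, whose existence follows from a chain condition, is the
method of M\"uller-Olm and Seidl~\cite{MS04} for programs, of Seidl, Maneth and
Kemper~\cite{SMK18} for tree transducers, and of Benedikt, Duff, Sharad and
Worrell~\cite{BDSW17} for polynomial automata. In these works the transitions are
polynomial and the invariants are algebraic sets. Our chain condition is related
to the Noetherian topologies of real geometry studied in~\cite{Kur88,FHMM16}.
Its combination with an order, which makes discontinuous transitions tractable,
appears to be new.

\subsection*{Organization of the remaining paper}

Section~\ref{s:prelim} fixes the model. Section~\ref{s:trapfree} treats automata
that halt from every configuration, for which we obtain an exponential bound on
the length of a counter-example. Section~\ref{s:inv} develops the invariants for
piecewise rational systems, and Section~\ref{s:general} applies them to prove
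the main theorem. Section~\ref{s:limits} contains the undecidability results, and
Section~\ref{s:appl} derives some consequences for related problems.

\section{Preliminaries}\label{s:prelim}

Let $H$ be the real vector space of Hermitian $n\times n$ matrices. It has
dimension $n^2$. We write $x\geq 0$ if $x\in H$ is positive semi-definite, and
we order $\R^2$ componentwise. A linear map between such spaces is
\emph{positive} if it maps non-negative elements to non-negative elements. For
linear maps, $T\leq T'$ means that $T'-T$ is positive. All these orders are
closed, and sums and compositions of positive maps are monotone in each argument.
The \emph{mass} $|x|$ is the trace of $x$ for $x\in H$, and the sum of the two
components for $x\in\R^2$. Mass is linear, and it agrees with a norm on
non-negative elements. Hence a series of non-negative elements converges if its
masses have a finite sum.

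Let $\Sigma$ be a finite alphabet and $\lend,\rend$ two end markers. An
\emph{automaton} $A$ \emph{of dimension $n$} consists of an initial state
$\rho\in H$ with $\rho\geq 0$ and $|\rho|=1$ and, for each
$\sigma\in\Sigma\cup\{\lend,\rend\}$, of positive linear maps
\[
L_\sigma,R_\sigma:H\to H,\qquad h_\sigma:H\to\R^2
\]
such that $L_\lend=0$, $R_\rend=0$ and
\begin{equation}\label{eq:mass}
|L_\sigma x|+|R_\sigma x|+|h_\sigma x|=|x|\qquad(x\in H).
\end{equation}
On input $w$, the tape holds $\lend w\rend$ and the head starts on $\lend$ in
state $\rho$. When the head scans $\sigma$ in the unnormalized state $x$, it
moves left with $L_\sigma x$, moves right with $R_\sigma x$, and accepts or
rejects with the probabilities given by the two components of $h_\sigma x$.
Formally, a halting path is a finite sequence of moves from $\lend$ followed by a
halting step. Its weight in $\R^2$ is the composition of the corresponding maps,
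applied to $\rho$. The sum of the weights of all halting paths is
$(\acc_A(w),\rej_A(w))$. We put
\[
\lop_A(w)=1-\acc_A(w)-\rej_A(w)\geq 0 .
\]
The automaton \emph{halts on $w$} if $\lop_A(w)=0$, and it is \emph{halting} if
it halts on every word. Automata $A,A'$ are \emph{equivalent} if
$\acc_A=\acc_{A'}$.

A \QCFA~\cite{AW02} has a finite set $S$ of classical states and a register
$\C^d$. In each step it applies a unitary operator or a measurement, chosen
according to the classical state and the scanned symbol. The outcome determines
the next classical state and the move of the head. We allow general quantum
measurements. Every \QCFA\ is an automaton in the sense above. Indeed, replace
each stationary move by a move to a neighboring cell and back, and then store the
classical state in the first factor of $\C^S\otimes\C^d$. This does not change
the probabilities of acceptance and rejection. Our positive results hold for all
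automata, and our negative results for \QCFA.

Two automata can be assumed to have the same dimension: add coordinates to the
smaller one, and let it reject the mass on these coordinates. Whenever an
automaton is the input of an algorithm, its entries are algebraic numbers.

We use two standard facts about semi-algebraic sets. First, the first-order
theory of the ordered field $\R$ has effective quantifier elimination
\cite{Tar51}. In particular, for semi-algebraic sets given with algebraic
coefficients, the Euclidean closure $\cl(\cdot)$ is computable and equality is
decidable. Second, every semi-algebraic set is a finite disjoint union of
connected semi-algebraic real analytic submanifolds
\cite[Proposition~2.9.10]{BCR98}.

\section{Automata without Traps}\label{s:trapfree}

For a word $w$, let $P_w$ be the operator on $H^{|w|+2}$, with one copy of $H$
for each cell, that performs one non-halting step. Let $b_w$ be the vector with
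$\rho$ in the first cell and $0$ elsewhere, and let $a_w$ be the functional that
gives the probability of accepting in one step. Then
$\acc_A(w)=\sum_{t\geq0}a_wP_w^tb_w$. We call $A$ \emph{trap-free} if
$P_w^t\to0$ for every $w$. This says that $A$ halts with probability one from
every configuration, reachable or not.

\begin{theorem}\label{t:trapfree}
Two trap-free automata of dimension $n$ are equivalent iff they have the same
acceptance probability on all words of length less than $16^{n^2}$.
\end{theorem}

\begin{proof}
Place the two automata $A,A'$ side by side, so that each cell carries a space of
dimension $m=2n^2$. With $P=P_w\oplus P'_w$, $b=(b_w,b'_w)$ and $c=(a_w,-a'_w)$,
let
\[
\Delta(w)=\det\begin{pmatrix}0&c\\ b&I-P\end{pmatrix}
=-\det(I-P)\cdot(\acc_A(w)-\acc_{A'}(w)).
\]
Since $\det(I-P)\neq0$, the automata agree on $w$ iff $\Delta(w)=0$.

Let $w=uv$. Split the indices into two groups, the first consisting of the extra
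index and the cells of $\lend u$, the second of the cells of $v\rend$. The matrix
then has the form
\[
\begin{pmatrix}M_u&E_uY_v\\ J_vF_u&N_v\end{pmatrix},
\]
where each matrix depends only on its subscript. Here $E_u$ is the inclusion of
the $m+1$ rows of the extra index and the last cell of $\lend u$, and $J_v$ is
the inclusion of the $m$ rows of the first cell of $v\rend$. The matrix $N_v$ is
invertible, because $I-N_v$ is a restriction of the positive operator $P$ and so
its powers tend to $0$. Therefore,
\[
\Delta(uv)=\det N_v\cdot\det(M_u-E_uX_vF_u),\qquad X_v=Y_vN_v^{-1}J_v .
\]
By the Laplace and Cauchy--Binet formulas, the last determinant is a linear
combination of the minors of $X_v$, including the empty one, with coefficients
that depend only on $u$. An $(m+1)\times m$ matrix has $\binom{2m+1}{m}\leq4^m$
minors. Hence the infinite matrix $(\Delta(uv))_{u,v}$ has rank at most $4^m$.

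Now let $\sigma_1\cdots\sigma_\ell$ be a shortest word on which $\Delta$ does not
vanish. The matrix with entries
$\Delta(\sigma_1\cdots\sigma_i\,\sigma_{j+1}\cdots\sigma_\ell)$, for
$0\leq i,j\leq\ell$, is triangular with non-zero diagonal. Thus
$\ell+1\leq4^m=16^{n^2}$.
\end{proof}

For the automaton $A'$ of the introduction, $I-P$ is singular whenever
$q_1(w)+q_2(w)=0$. Then $\Delta(w)=0$, whatever the acceptance probabilities
are. We therefore need a different argument.

\section{Invariants for Piecewise Rational Systems}\label{s:inv}

Let $D\subseteq\R^N$ be semi-algebraic. A set is \emph{constructible in $D$} if
it is a finite union of sets
\begin{equation}\label{eq:piece}
\{x\in D\mid p_1(x)=\dots=p_r(x)=0,\ q(x)\neq0\}
\end{equation}
for polynomials $p_1,\dots,p_r,q$. Sign conditions are not allowed here. Finite
unions and intersections of such sets are again constructible in $D$. A map
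$f:D\to D$ is \emph{piecewise rational} if $D$ is a finite union of sets
constructible in $D$, on each of which the coordinates of $f$ are quotients of
polynomials with non-vanishing denominators. Clearing denominators shows that
the preimage of a constructible set under such a map is constructible in $D$.

A decreasing sequence of constructible sets need not stabilize, as the sets
$\R\setminus\{0,\dots,k\}$ show. Its closures, however, do.

\begin{lemma}\label{l:chain}
Let $D$ be semi-algebraic, and let $G_0\supseteq G_1\supseteq\cdots$ be
constructible in $D$. Then the sequence $\cl(G_k)$ is ultimately constant.
\end{lemma}

\begin{proof}
We use induction on the dimension of $D$; the claim is trivial for
$D=\emptyset$. Closure commutes with finite unions. So we may assume that $D$ is
a connected analytic manifold. By the identity theorem, a polynomial either
vanishes on all of $D$, or its zero set is nowhere dense in $D$.

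Consider a set of the form~\eqref{eq:piece}. If all $p_i$ vanish on $D$ and $q$
does not, then the set is dense in $D$. Otherwise it is empty, or it is contained
in the zero set of some $p_i$ that does not vanish on all of $D$. Taking a
product of such polynomials, we see that each $G_k$ is either dense in $D$ or
contained in a nowhere dense set $D'=\{x\in D\mid p(x)=0\}$.

If all $G_k$ are dense in $D$, then their closures all equal $\cl(D)$. Otherwise
some $G_k$, and with it all later sets, lies in such a set $D'$. These sets are
constructible in $D'$, and $D'$ is semi-algebraic of smaller dimension than $D$.
The induction hypothesis applies.
\end{proof}

Now assume that $D$ is compact and carries a partial order $\leq$. We call
$f:D\to D$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $f$ is piecewise rational;
\item[(A2)] $x\leq y$ implies $f(x)\leq f(y)$;
\item[(A3)] $x_j\to x$ and $f(x_j)\to y$ imply $f(x)\leq y$.
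\end{enumerate}
Condition (A3) is a form of lower semi-continuity. A \emph{system} consists of
$D$, admissible maps $f_\sigma$ for $\sigma\in\Sigma$, an admissible output map
$g$, and a closed set $\Psi$ that is constructible in $D$. For a word
$w=\sigma_1\cdots\sigma_\ell$ we write
$f_w=f_{\sigma_\ell}\circ\dots\circ f_{\sigma_1}$.

A set $S\subseteq D$ is an \emph{upper invariant} of the system if
\begin{enumerate}
\item[(I1)] for all $x\in S$ and $\sigma\in\Sigma$ there is $y\in S$ with
  $f_\sigma(x)\leq y$;
\item[(I2)] for all $x\in S$ there is $y\in\Psi$ with $g(x)\leq y$.
\end{enumerate}

\begin{lemma}\label{l:sound}
If $S$ is an upper invariant and $x\in S$, then for every word $w$ there is
$y\in\Psi$ with $g(f_w(x))\leq y$.
\end{lemma}

\begin{proof}
We show by induction on $w$ that $f_w(x)\leq x_w$ for some $x_w\in S$. For the
empty word take $x$. By (A2) and (I1),
$f_{w\sigma}(x)\leq f_\sigma(x_w)\leq x_{w\sigma}$ for a suitable
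$x_{w\sigma}\in S$. Finally, (A2) and (I2) give $g(f_w(x))\leq g(x_w)\leq y$ for
some $y\in\Psi$.
\end{proof}

Upper invariants are obtained from the following iteration:
\begin{equation}\label{eq:iter}
G_0=g^{-1}(\Psi),\qquad
G_{k+1}=G_0\cap\bigcap_{\sigma\in\Sigma}f_\sigma^{-1}(G_k).
\end{equation}
Thus $G_k$ is the set of all $x$ with $g(f_w(x))\in\Psi$ for all $|w|\leq k$. The
sets $G_k$ decrease, and by (A1) they are constructible in $D$.

\begin{lemma}\label{l:complete}
If $\cl(G_{k+1})=\cl(G_k)$, then $S=\cl(G_k)$ is an upper invariant.
\end{lemma}

\begin{proof}
Since $D$ is closed, $S\subseteq D$. Let $x\in S$. By assumption, $x$ is the
limit of points $x_j\in G_{k+1}$.

For $\sigma\in\Sigma$, the points $f_\sigma(x_j)$ lie in $G_k$. As $S$ is
compact, a subsequence of them converges to some $y\in S$. By (A3),
$f_\sigma(x)\leq y$. This proves (I1).

Likewise, the points $g(x_j)$ lie in the compact set $\Psi$. A subsequence
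converges to some $y\in\Psi$, and $g(x)\leq y$ by (A3). This proves (I2).
\end{proof}

Altogether, we obtain:

\begin{theorem}\label{t:system}
For every system there is a number $k$ with the following property. If $x\in D$
satisfies $g(f_w(x))\in\Psi$ for all $|w|\leq k$, then for every word $w$ there
is $y\in\Psi$ with $g(f_w(x))\leq y$. Such a $k$ can be computed from first-order
definitions of $D$, $f_\sigma$, $g$ and $\Psi$ with real algebraic coefficients.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:chain} there is a $k$ with $\cl(G_{k+1})=\cl(G_k)$. By quantifier
elimination, we can compute the sets~\eqref{eq:iter} and their closures, and so
find the least such $k$. The hypothesis on $x$ says that $x\in G_k$. The claim
follows from Lemmas~\ref{l:complete} and~\ref{l:sound}.
\end{proof}

\section{General Automata}\label{s:general}

A \emph{behavior} is a tuple $B=(T,e,\tau,\pi)$ of positive linear maps
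$T:H\to H$ and $e:H\to\R^2$ and non-negative elements $\tau\in H$ and
$\pi\in\R^2$ such that
\begin{equation}\label{eq:beh}
|Tx|+|ex|\leq|x|\quad\text{for all }x\geq0,\qquad\qquad|\tau|+|\pi|\leq1 .
\end{equation}
Behaviors are ordered componentwise. A behavior is meant to describe a prefix of
the tape. The maps $T$ and $e$ refer to computations that start on the last cell
of the prefix. They give the state in which the prefix is first left to the
right, and the probabilities of accepting and rejecting before that. The elements
$\tau$ and $\pi$ give the same information for the computation that starts in
the initial configuration.

Let $A$ be an automaton and $\sigma\in\Sigma\cup\{\lend,\rend\}$. We define
$B\cdot\sigma=(T',e',\tau',\pi')$ by
\begin{equation}\label{eq:update}
\begin{aligned}
T'&=\sum_{j\geq0}R_\sigma(TL_\sigma)^j, &\qquad \tau'&=T'\tau,\\
e'&=\sum_{j\geq0}(h_\sigma+eL_\sigma)(TL_\sigma)^j, &\pi'&=\pi+e'\tau .
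\end{aligned}
\end{equation}
In the following we abbreviate $K=TL_\sigma$ and
$C=(R_\sigma,\,h_\sigma+eL_\sigma):H\to H\oplus\R^2$, so that
$(T',e')=\sum_jCK^j$. Mass on $H\oplus\R^2$ is the sum of the two masses.

\begin{lemma}\label{l:behavior}
The series in~\eqref{eq:update} converge, and $B\cdot\sigma$ is a behavior. If
the letters of $\lend w\rend$ are applied in turn to the behavior
$(0,0,\rho,0)$, then the last component of the result is
$(\acc_A(w),\rej_A(w))$.
\end{lemma}

\begin{proof}
For $x\geq0$, conditions~\eqref{eq:beh} and~\eqref{eq:mass} give
\[
|Cx|+|Kx|=|R_\sigma x|+|h_\sigma x|+|eL_\sigma x|+|TL_\sigma x|
\leq|R_\sigma x|+|h_\sigma x|+|L_\sigma x|=|x| .
\]
Applying this to $K^jx$ and summing, we get $\sum_j|CK^jx|\leq|x|$. Since the
non-negative elements span $H$, the series converge, and
$|T'x|+|e'x|\leq|x|$. Moreover,
$|\tau'|+|\pi'|=|T'\tau|+|e'\tau|+|\pi|\leq|\tau|+|\pi|\leq1$.

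For the second claim, we check by induction on a non-empty prefix of the tape
that its behavior has the intended meaning, each component being the sum of the
weights of the respective paths. For the prefix $\lend$ we obtain
$(R_\lend,h_\lend,R_\lend\rho,h_\lend\rho)$, as required. Now append a cell with
symbol $\sigma$, and consider a path that starts on this cell. It first makes
some number $j$ of excursions to the left from which it returns. These contribute
$(TL_\sigma)^j$. Then it leaves to the right, or halts on the new cell, or moves
left and halts before it returns. These contribute $R_\sigma$, $h_\sigma$ and
$eL_\sigma$, respectively. This gives $T'$ and $e'$. A path from the initial
configuration either halts before it reaches the new cell, or it reaches that
cell for a first time and continues as just described. This gives $\tau'$ and
$\pi'$. All terms are non-negative, so the sums may be regrouped in this way.
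\end{proof}

Let $\mathcal A$ be the set of all automata of dimension $n$ over $\Sigma$, and
$\mathcal B$ the set of all behaviors, both viewed as sets of real vectors.
Positivity of a linear map is a closed first-order condition, so both sets are
closed and semi-algebraic over $\mathbb Q$. They are bounded
by~\eqref{eq:mass} and~\eqref{eq:beh}, hence compact. We order
$\mathcal A\times\mathcal B$ by letting $(A,B)\leq(A',B')$ iff $A=A'$ and
$B\leq B'$.

\begin{lemma}\label{l:admissible}
For each $\sigma\in\Sigma\cup\{\lend,\rend\}$, the map
$F_\sigma(A,B)=(A,B\cdot\sigma)$ on $\mathcal A\times\mathcal B$ is admissible. A
definition of it with rational coefficients can be computed from $n$ and
$\Sigma$.
\end{lemma}

\begin{proof}
(A1) The map $K$ is positive and does not increase the mass of non-negative
elements, so its powers are bounded. Hence $I-zK$ is invertible for $0\leq z<1$,
and by Abel's theorem,
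\[
(T',e')=\lim_{z\uparrow1}\;C(I-zK)^{-1}
=\lim_{z\uparrow1}\;\frac{C\operatorname{adj}(I-zK)}{\det(I-zK)} .
\]
Expand the denominator as $\sum_i\delta_i(1-z)^i$ and the numerator as
$\sum_iN_i(1-z)^i$. The numbers $\delta_i$ and the entries of the matrices $N_i$
are polynomials in the coordinates of $(A,B)$, with rational coefficients. The
denominator equals $1$ at $z=0$, so some $\delta_i$ is non-zero. Thus
$\mathcal A\times\mathcal B$ is the union of the finitely many constructible sets
\[
\delta_0=\dots=\delta_{i-1}=0,\quad\delta_i\neq0\qquad(0\leq i\leq n^2).
\]
At a point of the $i$th set, the limit exists by Lemma~\ref{l:behavior}.
Therefore $N_0,\dots,N_{i-1}$ vanish there, and $(T',e')=N_i/\delta_i$. The
components $\tau'$ and $\pi'$ are polynomial in $T'$, $e'$, $\tau$ and $\pi$.

(A2) For fixed $A$, the expressions in~\eqref{eq:update} are built from the
components of $B$ and fixed positive maps by sums and compositions. Hence they
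are monotone in $B$.

(A3) Let $F_\sigma^{(m)}$ be defined like $F_\sigma$, but with both series
in~\eqref{eq:update} cut off after $m$ terms. This map is polynomial, hence
continuous. It satisfies $F^{(m)}_\sigma(x)\leq F_\sigma(x)$ for all $x$, and it
converges pointwise to $F_\sigma$. Assume that $x_j\to x$ and
$F_\sigma(x_j)\to y$. As the order is closed, the inequalities
$F_\sigma^{(m)}(x_j)\leq F_\sigma(x_j)$ yield $F_\sigma^{(m)}(x)\leq y$ for every
$m$. Letting $m$ tend to infinity, we get $F_\sigma(x)\leq y$.
\end{proof}

We can now prove the main technical result. It holds for automata with arbitrary
real or complex entries.

\begin{theorem}\label{t:test}
There is a computable function $\kappa$ with the following property. Let $A,A'$
be automata of dimension $n$ over $\Sigma$. Assume that on every word of length
at most $\kappa(n,|\Sigma|)$, both automata halt and have the same acceptance
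probability. Then for every word $w$,
\[
|\acc_A(w)-\acc_{A'}(w)|\leq\max\{\lop_A(w),\lop_{A'}(w)\}.
\]
In particular, $A$ and $A'$ agree on every word on which both halt.
\end{theorem}

\begin{proof}
Let $D=(\mathcal A\times\mathcal B)^2$ with the product order. Let $f_\sigma$,
for $\sigma\in\Sigma$, apply $F_\sigma$ to both factors, and let $g$ apply
$F_\rend$ to both factors. These maps are admissible by
Lemma~\ref{l:admissible}. Let $\Psi$ consist of the points of $D$ whose two
behaviors have the same last component $\pi$, with $|\pi|=1$. This set is defined
in $D$ by linear equations, so it is closed and constructible in $D$. The
resulting system depends only on $n$ and $|\Sigma|$. Let $\kappa(n,|\Sigma|)$ be
the number that Theorem~\ref{t:system} computes for it.

Consider the point
\[
x=\bigl(F_\lend(A,(0,0,\rho,0)),\;F_\lend(A',(0,0,\rho',0))\bigr)\in D,
\]
where $\rho,\rho'$ are the initial states of $A,A'$. By Lemma~\ref{l:behavior},
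the last components of the two behaviors in $g(f_w(x))$ are
$(\acc_A(w),\rej_A(w))$ and $(\acc_{A'}(w),\rej_{A'}(w))$. By assumption,
$g(f_w(x))\in\Psi$ for all $|w|\leq\kappa(n,|\Sigma|)$.

Now let $w$ be any word. By Theorem~\ref{t:system}, $g(f_w(x))$ lies below a
point of $\Psi$. So there is a number $p$ with
\[
\acc_A(w),\,\acc_{A'}(w)\leq p\qquad\text{and}\qquad
\rej_A(w),\,\rej_{A'}(w)\leq1-p .
\]
The second inequality for $A$ means that $\acc_A(w)\geq p-\lop_A(w)$, and
likewise for $A'$. Hence both acceptance probabilities lie between
$p-\max\{\lop_A(w),\lop_{A'}(w)\}$ and $p$.
\end{proof}

\begin{theorem}\label{t:main}
Equivalence of halting automata, and in particular of \QCFA\ that halt with
probability one on every input, is decidable.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:test}, it suffices to compare the acceptance probabilities on
the finitely many words of length at most $\kappa(n,|\Sigma|)$. These
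probabilities are algebraic numbers, and they can be computed exactly by
Lemma~\ref{l:behavior} and the formulas in the proof of
Lemma~\ref{l:admissible}.
\end{proof}

For two given automata, the iteration~\eqref{eq:iter} may also be carried out on
the smaller space $\mathcal B^2$, with the entries of the automata as constants.
The next example shows that it is essential to pass to closures in this
iteration.

\begin{example}\label{e:rotation}
Let $\Sigma=\{a\}$. The \QCFA\ $A_\theta$ accepts the empty word. On other words,
it prepares a qubit in state $\ket0$, rotates it by the angle $\theta$ for each
letter, and measures it. It accepts on the outcome $1$ and starts again on the
outcome $0$. For $j\geq1$, it accepts $a^j$ with probability $1$ if
$\sin(j\theta)\neq0$, and it runs forever otherwise. For $\theta=180^\circ/j$,
the first word on which $A_\theta$ differs from the automaton that always accepts
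is $a^j$. So the sets $G_k$ of the system in Theorem~\ref{t:test} decrease
forever once the dimension is large enough to accommodate $A_\theta$. Without
the halting assumption, the length of a shortest counter-example is not bounded
in terms of the dimension. \qed
\end{example}

\section{Limits of Decidability}\label{s:limits}

We first turn to the halting assumption and to running times. The construction
uses the restarts familiar from~\cite{AW02,YS10}. Parts (1) and (2) are routine
consequences of this technique, and we include them for comparison.

\begin{theorem}\label{t:undec}
The following problems are undecidable:
\begin{enumerate}
\item[(1)] whether a \QCFA\ is halting;
\item[(2)] whether two arbitrary \QCFA\ are equivalent;
\item[(3)] whether two halting \QCFA\ have the same expected running time on
  every word.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varphi_1,\varphi_2:\Sigma^*\to\{1,2\}^*$ be an instance of Post's
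correspondence problem. Let $\nu(u)$ be the value of $u\in\{1,2\}^*$ in base
$3$; the map $\nu$ is injective. Define integer $3\times3$ matrices by
\begin{align*}
M_\sigma(c,y_1,y_2)&=\bigl(c,\;3^{|\varphi_1(\sigma)|}y_1+\nu(\varphi_1(\sigma))c,\;
3^{|\varphi_2(\sigma)|}y_2+\nu(\varphi_2(\sigma))c\bigr)\qquad(\sigma\in\Sigma),\\
M_\rend(c,y_1,y_2)&=(y_1-y_2,0,0).
\end{align*}
Choose a rational $\lambda>0$ such that all matrices $\lambda M_\sigma$,
including $\lambda M_\rend$, have operator norm at most $1$.

A \emph{trial} resets the register $\C^3$ to $(1,0,0)$ on $\lend$, moves to
$\rend$, and returns to $\lend$. On the way to the right, it applies on each
symbol $\sigma$ of $w\rend$ the measurement with the two operators
$\lambda M_\sigma$ and $(I-\lambda^2M_\sigma^{\mathsf T}M_\sigma)^{1/2}$. The
trial succeeds if every measurement has the first outcome. On the empty word, it
succeeds by definition. Every trial takes $2|w|+2$ steps. For non-empty $w$, it
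succeeds with probability
\[
q(w)=\lambda^{2|w|+2}\bigl(\nu(\varphi_1(w))-\nu(\varphi_2(w))\bigr)^2 .
\]
Thus the success probability is $0$ exactly on the solutions of the instance.

Consider the \QCFA\ that repeats trials until one succeeds, and then accepts. It
accepts with probability $1$ if $q(w)>0$, and it runs forever otherwise. So it is
halting iff the instance has no solution, and the same holds for being equivalent
to the automaton that always accepts. This proves (1) and (2).

For (3), consider the \QCFA\ that performs one trial and accepts if it fails.
Otherwise it repeats trials until another one succeeds, and then accepts. This
automaton is halting. Its expected number of trials is $1+q(w)\cdot q(w)^{-1}=2$
if $q(w)>0$, and $1$ if $q(w)=0$. It has the same expected running time as the
automaton that accepts after exactly two trials iff the instance has no solution.
\end{proof}

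Next we show that the head must be classical. An automaton \emph{with a quantum
head}~\cite{YS11} has a finite set $Q$ of states, a direction
$d(s)\in\{-1,0,1\}$ for each $s\in Q$, a finite set $\Omega$ of outcomes, and
operators $E_{\sigma,\omega}$ on $\C^Q$ with
$\sum_\omega E_{\sigma,\omega}^\dagger E_{\sigma,\omega}=I$ for every symbol
$\sigma$. A configuration is a superposition of pairs $\ket{s,i}$ of a state and
a position on a circular tape that holds $\lend w\rend$. If $\sigma_i$ is the
symbol at position $i$, then one step is the measurement with the operators
\[
\ket{s,i}\;\mapsto\;\sum_{s'\in Q}\bra{s'}E_{\sigma_i,\omega}\ket{s}\;
\ket{s',i+d(s')}\qquad(\omega\in\Omega).
\]
Two distinguished outcomes make the automaton accept and reject. The following
proof compares lengths by interference, as in~\cite{KW97,AI99}. In addition, it
multiplies the signs of the outcomes, so that a single failed comparison makes
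the acceptance probability exactly $1/2$.

\begin{theorem}\label{t:head}
Equivalence of automata with a quantum head is undecidable, even for automata
that always halt within a linear number of steps.
\end{theorem}

\begin{proof}
We reduce from the halting problem for two-counter machines. A computation is
written as
\[
\#_0\,c_0\,\#_1\,c_1\cdots\#_m\,c_m\,\#_{m+1},\qquad c_i=e_i\,a^{x_i}b^{y_i},
\]
where $e_i$ is the instruction executed at time $i$, and $x_i,y_i$ are the counter
values at that time. The symbols of $\#_ic_i$ are marked with the parity of $i$,
and the separator $\#_i$ carries a flag iff $i<m$. The format, the initial and
final configurations, and the control flow including the zero tests are regular
conditions. The automaton checks them in a first sweep. If they fail, it accepts
with probability $1/2$.

Such classical steps are implemented by operators $\ket{\psi}\bra{s}$, with a
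separate outcome for each classical state $s$; a coin toss uses two outcomes. It
remains to test that each counter is updated correctly from $c_i$ to $c_{i+1}$.
There are four further sweeps, one for each counter and each parity $r$. The
control stores the current sweep and a sign, which is initially $+$. We describe
the sweep for the counter $a$ and the parity $r$.

On a flagged separator $\#_i$ of parity $r$, the automaton passes to the state
$(\ket{0,\mathsf{go}}+\ket{1,\mathsf{go}})/\sqrt2$, keeping its control. The
first component is called the branch. States with $\mathsf{go}$ move right, and
states with $\mathsf{wait}$ stay. Branch $0$ is \emph{delayed} on the letters $a$
of parity $r$ and on instructions of parity $r$ that increment this counter.
Branch $1$ is delayed on the letters $a$ of the other parity and on instructions
of parity $r$ that decrement this counter. On each symbol other than a separator
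of parity $r$, the automaton applies one unitary operator to these states, with
one common outcome $\omega_0$. It swaps $\mathsf{go}$ and $\mathsf{wait}$ in each
branch that is delayed on the symbol, and it is the identity otherwise. A delay
thus costs one extra step. On a separator of parity $r$, the automaton measures
the branch in the basis $(\ket0\pm\ket1)/\sqrt2$, with outcomes different from
$\omega_0$. It multiplies the stored sign by the result, and continues in a
classical state on the same cell.

The two branches reach $\#_{i+2}$ at the same time iff the counter is updated
correctly from $c_i$ to $c_{i+1}$. In that case the result is $+$ with certainty.
Otherwise, when the first branch arrives, the results $+$ and $-$ have
probability $1/4$ each. With probability $1/2$ the outcome is $\omega_0$, and only
the other branch remains. It later gives $+$ and $-$ with equal probability. So a
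failed test multiplies the sign by a fresh uniformly distributed sign.

After the four sweeps, the automaton accepts if the sign is $+$ and rejects
otherwise. It runs in linear time. It accepts the encoding of a halting
computation with probability $1$, and every other word with probability $1/2$.
Hence it is equivalent to a fair coin iff the counter machine does not halt.
\end{proof}

\section{Application to Related Problems}\label{s:appl}

Equality is not the only relation between acceptance probabilities that can be
verified.

\begin{corollary}\label{c:poly}
Given halting automata $A_1,\dots,A_r$ and a polynomial $p$ with real algebraic
coefficients, it is decidable whether
$p(\acc_{A_1}(w),\dots,\acc_{A_r}(w))=0$ for all words $w$.
\end{corollary}

\begin{proof}
Proceed as for Theorem~\ref{t:test}, with $D=(\mathcal A\times\mathcal B)^r$. Let
$\Psi$ state that the last components $\pi_1,\dots,\pi_r$ of the behaviors have
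mass $1$ and that $p$ vanishes on their first coordinates. If $A_i$ halts on $w$,
then $(\acc_{A_i}(w),\rej_{A_i}(w))\leq\pi_i$ forces equality. By
Theorem~\ref{t:system}, it thus suffices to check the words up to a computable
length.
\end{proof}

This covers halting automata with \emph{post-selection}, whose result is the
probability of acceptance conditioned on an event of positive probability. Two
such results are quotients of acceptance probabilities, and they are compared by
cross-multiplication.

In Theorem~\ref{t:main} and Corollary~\ref{c:poly}, both the identity and the
halting assumption may be restricted to a given regular language $U$. For this,
let each automaton first test membership in $U$ and reject if the test fails. In
Corollary~\ref{c:poly}, also multiply $p$ by a new variable for the automaton
that accepts exactly $U$.

Although equality of the \emph{expected} running times is undecidable, equality
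of their \emph{distributions} is not, and this needs no halting assumption.

\begin{corollary}\label{c:time}
It is decidable whether two automata, on every word and for every $t$, have the
same probability of accepting in step $t$ and the same probability of rejecting
in step $t$.
\end{corollary}

\begin{proof}
For $0<z<1$, let $A_z$ behave like $A$, except that before each step it rejects
with probability $1-z$. Then $A_z$ is trap-free, and $\acc_{A_z}(w)$ is the
generating function in $z$ of the probabilities that $A$ accepts $w$ in step $t$.
By Theorem~\ref{t:trapfree}, applied for each $z$, it suffices to compare these
functions for $|w|<16^{n^2}$. For a fixed word they are computable rational
functions of $z$. Rejection is treated by exchanging the two results.
\end{proof}

\section{Conclusion}\label{s:conclusion}

We have shown that equivalence of \QCFA\ is decidable for automata that halt with
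probability one, and undecidable in general. The length of a shortest
counter-example is bounded by a computable function of the dimension and the
alphabet size, independently of the amplitudes. The proof rests on three
properties of the summary of a prefix: it ranges over a compact set, it changes
piecewise rationally, and at a discontinuity it can only drop. Expected running
times solve the same kind of linear equations but are unbounded, and their
equality is undecidable.

Two questions are not answered here. Our bound $\kappa$ comes from a chain
condition, and we do not know whether an elementary bound exists, as it does for
trap-free automata. Also, Theorem~\ref{t:head} uses measurements after which the
computation continues. It leaves open the equivalence problem for halting
automata in the original model of Kondacs and Watrous, where the head is quantum
and the evolution is unitary apart from the halting test.

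\end{document}
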